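# A short proof of the Fitzsimmons–Fristedt–Shepp theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The set left uncovered by Poisson intervals on the half-line is either $\{0\}$ or distributed as the closed range of an explicit subordinator. We prove this from one first-moment identity, which gives the law of the first uncovered point after $x$. That law yields Shepp's covering criterion, constructs the subordinator and determines the law of the whole set. The proof uses no generators, no local times, and no structure or limit theorems for regenerative sets.

## 1. Introduction

### The theorem

Let $\mu$ be a measure on $(0,\infty)$ with $\bar\mu(x)=\mu([x,\infty))<\infty$ for all $x>0$. Let $N$ be a Poisson point process on $[0,\infty)\times(0,\infty)$ with intensity $ds\,\mu(d\xi)$. Mandelbrot's random cutout set [10] is
$$R=[0,\infty)\setminus\bigcup_{(s,\xi)\in N}(s,s+\xi).$$
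For $t,\theta>0$ and $x\ge0$, put
$$u(t)=\exp\Big(\int_t^1\bar\mu(v)\,dv\Big),\qquad U(x)=\int_0^x u(t)\,dt,\qquad f_\theta(x)=\int_x^\infty e^{-\theta t}u(t)\,dt .$$
The function $u$ is positive and nonincreasing. Hence $0<f_\theta(x)<\infty$ for $x>0$, and $f_\theta(0)<\infty$ exactly when $U(1)<\infty$.

A subordinator $\tau$ starts at $0$ and may be killed, that is, sent to $\infty$, at a time $\zeta\in(0,\infty]$. Its Laplace exponent $\varphi$ is defined by $\mathbb E e^{-\theta\tau_t}=e^{-t\varphi(\theta)}$. Its closed range is the closure of $\{\tau_t:0\le t<\zeta\}$.

**Theorem** (Shepp [12]; Fitzsimmons, Fristedt and Shepp [4]).

- **(a)** If $U(1)=\infty$, then $R=\{0\}$ a.s.
- **(b)** If $U(1)<\infty$, then $\theta\mapsto f_1(0)/f_\theta(0)$ is the Laplace exponent of a subordinator, and $R$ has the law of its closed range. The set $R$ is regenerative and a.s. perfect. In particular $R\ne\{0\}$ a.s.
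- **(c)** If $U(1)<\infty$, then $R$ is a.s. bounded when $\int_1^\infty u<\infty$, and a.s. unbounded otherwise.
- **(d)** The Lebesgue measure of $R$ is a.s. positive when $\int_0^1\bar\mu<\infty$, and a.s. zero otherwise.

This is the whole of Corollary 1 of Foucart and Yuan [5], whose proof they present as their main contribution. The hypothesis in (c) is implicit there, and (a) shows that it is needed.

### Previous proofs

I know of two routes to the full theorem.

The original proof [4] and the concise version in Bertoin's notes [2, Chapter 7] discard the short intervals, identify the resulting regenerative set, and pass to a limit of regenerative sets. This route rests on the Hoffmann-Jørgensen–Maisonneuve theorem, which represents a perfect regenerative set as the closed range of a subordinator. It also needs results relating convergence of such sets to convergence of their Laplace exponents; see [2, 3].

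Foucart and Yuan [5] realise $R$ as the closed zero set of an extremal shot noise process. They prove the Feller property, compute the generator, find an eigenfunction and apply Dynkin's formula. They then use the Blumenthal–Getoor theory of local times.

Kahane [7] gives a related treatment of covering through random multiplicative measures and potential theory.

### What is new

The contribution is the proof in Section 2. It replaces this machinery by three observations about the first uncovered point $D_x$ in $[x,\infty)$.

1. Shortening every interval by $a$ merely translates $u$. A first moment then gives $\mathbb E e^{-\theta D_x}=f_\theta(x)/f_\theta(0)$, through a monotone limit of a single random variable.
2. Letting $x\downarrow0$ in this formula exhibits $1/f_\theta(0)$ as a limit of compound Poisson exponents. So the subordinator exists without any representation theorem or local time.
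3. A one-line recursion recovers the law of the set from the laws of the individual $D_x$.

Restarting at the first uncovered point is a classical idea in covering problems, due to Shepp [12] and Janson [6]; see also [7]. Shrinking the covering sets is a familiar device in covering estimates. The formula in item 1 appears in [5] as a first-passage formula, proved there through the generator.

### Tools

Besides uniqueness of Laplace transforms, we use three textbook facts.

**Strong Markov property** [1]. If $T$ is a stopping time of $N$, then, given $T<\infty$, the points $(s-T,\xi)$ with $(s,\xi)\in N$ and $s>T$ form a copy of $N$ independent of the past at $T$. If $L$ is a stopping time of a subordinator $\tau$, then, given $L<\zeta$, the process $\tau_{L+\cdot}-\tau_L$ is a copy of $\tau$ independent of the past at $L$.

**Mecke's formula** [9, Theorem 4.1]. For measurable $g\ge0$,
$$\mathbb E\sum_{(s,\xi)\in N}g(s,\xi,N)=\iint \mathbb E\,g(s,\xi,N+\delta_{(s,\xi)})\,ds\,\mu(d\xi).$$

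**Closure under limits** [11, Chapters 3 and 5]. A finite pointwise limit on $(0,\infty)$ of Laplace exponents of subordinators is the Laplace exponent of a subordinator.

## 2. The proof

We use the conventions $\inf\emptyset=\infty$ and $e^{-\infty}=0$. Our random sets are closed subsets of $[0,\infty)$ containing $0$. They carry the usual $\sigma$-field, generated by the events $\{F\cap I=\emptyset\}$ for compact intervals $I\subset(0,\infty)$. Write
$$D_x(F)=\inf\big(F\cap[x,\infty)\big),\qquad x>0 .$$
Say that $F$ *restarts* if, for every $x>0$, given $D_x(F)<\infty$, the set $(F-D_x(F))\cap[0,\infty)$ is independent of $D_x(F)$ and has the law of $F$.

For $a\ge0$, shorten every interval by $a$:
$$R_a=[0,\infty)\setminus\bigcup_{(s,\xi)\in N,\ \xi>a}(s,s+\xi-a).$$
Thus $R_0=R$.

### Step 1. Each $R_a$ restarts

Let $T=D_x(R_a)$. For $t\ge x$, compactness shows that $T>t$ exactly when $[x,t]$ is covered by finitely many shortened intervals starting before $t$. So the events $\{T\le t\}$ and $\{T=t\}$ are measurable and depend only on the points of $N$ with $s<t$.

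In particular $T$ is a stopping time, and adding a point at time $s$ does not affect the event $\{T=s\}$. Mecke's formula gives
$$\mathbb E\,\#\{(s,\xi)\in N:s=T\}=\iint\mathbb P(T=s)\,ds\,\mu(d\xi)=0 .$$

Suppose $T<\infty$. We have just seen that a.s. no interval starts at $T$. Since $T$ is uncovered, no shortened interval starting before $T$ meets $[T,\infty)$. Hence $R_a\cap[T,\infty)$ is cut out by the points with $s>T$ alone, and the strong Markov property gives the claim.

### Step 2. The first uncovered point

Let $a>0$. We have $t\in R_a$ exactly when $N$ has no point with $s<t$ and $\xi>t+a-s$. Therefore
$$\mathbb P(t\in R_a)=\exp\Big(-\int_a^{t+a}\bar\mu(v)\,dv\Big)=\frac{u(t+a)}{u(a)},\tag{1}$$
and, for $x\ge0$,
$$m(x):=\mathbb E\int_x^\infty e^{-\theta t}\mathbf 1_{\{t\in R_a\}}\,dt=\frac{e^{\theta a}}{u(a)}\,f_\theta(x+a)\in(0,\infty).$$
For $x>0$ the integrand vanishes before $D_x(R_a)$. So Step 1 gives $m(x)=\mathbb E[e^{-\theta D_x(R_a)}]\,m(0)$, that is,
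$$\mathbb E e^{-\theta D_x(R_a)}=\frac{f_\theta(x+a)}{f_\theta(a)}.\tag{2}$$

As $a\downarrow0$, the closed sets $R_a$ decrease to $R$, so $D_x(R_a)$ increases to a limit at most $D_x(R)$. A finite limit lies in every $R_a$, hence in $R$. Thus the limit equals $D_x(R)$, and
$$\boxed{\ \mathbb E e^{-\theta D_x(R)}=\frac{f_\theta(x)}{f_\theta(0)}\ }\qquad(x,\theta>0).\tag{3}$$

If $U(1)=\infty$, the right side is $0$. Then a.s. $D_{1/n}(R)=\infty$ for all $n$, which proves **(a)**. In Steps 3 and 4 we assume $U(1)<\infty$.

### Step 3. A subordinator whose closed range restarts and satisfies (3)

By (3),
$$\frac{1-\mathbb E e^{-\theta D_x(R)}}{U(x)}=\frac1{f_\theta(0)}\cdot\frac{\int_0^xe^{-\theta t}u(t)\,dt}{\int_0^xu(t)\,dt}\ \longrightarrow\ \frac1{f_\theta(0)}\qquad(x\downarrow0).$$
The left side is the Laplace exponent of a compound Poisson process with rate $1/U(x)$ and jumps distributed as $D_x(R)$, where an infinite jump means killing. So there is a subordinator $\tau$ with exponent $1/f_\theta(0)$. Let $S$ be its closed range.

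The potential measure $\int_0^\infty\mathbb P(\tau_t\in dy)\,dt$ has Laplace transform $\int_0^\infty e^{-t/f_\theta(0)}dt=f_\theta(0)$, so it equals $u(y)\,dy$.

We now repeat the computation of Step 2. For $x>0$, let $L=\inf\{t:\tau_t\ge x\}$, which has finite mean $U(x)$, and let $H_x=\tau_L$. Since $\tau_t\ge x$ exactly when $t\ge L$, the strong Markov property gives
$$f_\theta(x)=\mathbb E\int_L^\infty e^{-\theta\tau_t}\,dt=\mathbb E[e^{-\theta H_x}]\,f_\theta(0).\tag{4}$$

For $0<y<x$ we have
$$H_y\le D_x(S)\le H_x,\tag{5}$$
because $S$ misses $(y,H_y)$ and $H_x\in S\cup\{\infty\}$. By (4), $\mathbb Ee^{-H_y}\to\mathbb Ee^{-H_x}$ as $y\uparrow x$. Hence $D_x(S)=H_x$ a.s. Comparing (3) and (4), we see that $D_x(S)$ and $D_x(R)$ have the same law.

Moreover, when $H_x<\infty$, the set $S\cap[H_x,\infty)$ is the closed range of $\tau_{L+\cdot}$. So $S$ restarts, by the strong Markov property.

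### Step 4. $R$ and $S$ have the same law

Let $F$ be either set, and put $q(K)=\mathbb P(F\cap K=\emptyset)$. Let $K\subset(0,\infty)$ be a union of $n$ disjoint compact intervals. Write $[x,y]$ for the leftmost one and $K'$ for the union of the others. The set $F$ meets $[x,y]$ exactly when $D_x(F)\le y$. Since $F$ restarts,
$$q(K)=q(K')-\int_{[x,y]}q(K'-z)\,\mathbb P(D_x(F)\in dz).$$

Each of $K'$ and $K'-z$ is a union of $n-1$ disjoint compact intervals in $(0,\infty)$. The law of $D_x(F)$ is the same for $F=R$ and $F=S$. By induction from $q(\emptyset)=1$, so is $q(K)$.

The events $\{F\cap K=\emptyset\}$ form a generating $\pi$-system, so $R$ and $S$ have the same law. The time change $t\mapsto f_1(0)t$ leaves $S$ unchanged and turns the exponent into $f_1(0)/f_\theta(0)$. This proves the main assertion of **(b)**.

### Step 5. The remaining assertions

*Perfectness in (b).* For $t>0$ we have $\mathbb P(\tau_t=0)\le e^{-t/f_\theta(0)}\to0$ as $\theta\to\infty$. Applying this to increments over rational intervals shows that $\tau$ is a.s. strictly increasing on $[0,\zeta)$. By right-continuity its range has no isolated point, and so neither has its closure $S$. By Step 4, $R$ is a.s. perfect.

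*Regeneration in (b).* Let $T$ be a stopping time which, when finite, is a point of $R$ not isolated from the right. No interval can start at such a point. The last paragraph of Step 1 then shows that, given $T<\infty$, the set $(R-T)\cap[0,\infty)$ is a copy of $R$ independent of the past at $T$. This is the regenerative property.

*Proof of (c).* Letting $\theta\downarrow0$ in (3) gives
$$\mathbb P(\sup R<x)=\mathbb P(D_x(R)=\infty)=\lim_{\theta\downarrow0}\frac{\int_0^xe^{-\theta t}u(t)\,dt}{f_\theta(0)}=\frac{U(x)}{U(\infty)}.$$
As $x\to\infty$, this tends to $1$ if $U(\infty)<\infty$. Otherwise it is identically $0$.

*Proof of (d).* As in (1), $\mathbb P(t\in R)=\exp(-\int_0^t\bar\mu)$. If $\int_0^1\bar\mu=\infty$, this vanishes for all $t>0$, so the Lebesgue measure $|R|$ has mean $0$. Otherwise,
$$\mathbb P(|R|>0)\ \ge\ \frac{\mathbb E\,|R\cap[0,t]|}{t}\ \ge\ \exp\Big(-\int_0^t\bar\mu\Big)\longrightarrow1\qquad(t\downarrow0).$$
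This completes the proof of the theorem. ∎

## 3. Two complements

Neither complement is needed for the theorem.

### 3.1 First passage for extremal shot noise

The first-passage and inverse local time formulas of [5, Theorems 2.5 and 2.6] can be read off from Section 2. For $b>0$, the process of [5] started at $x$ is
$$M^x(t)=(x-bt)_+\vee\sup_{(s,\xi)\in N,\ s\le t}\big(\xi-b(t-s)\big)_+ .$$
Replacing $t$ by $t/b$ and $\mu$ by $\mu/b$, we may take $b=1$.

For $a\ge0$, the set $Z_a=\{t:M^0(t)\le a\}$ is the complement of $\bigcup_{\xi>a}[s,s+\xi-a)$. So it is $R_a$ with some starting points of intervals removed. By Step 1 it a.s. contains $D_y(R_a)$ whenever that point is finite. These points, for rational $y$, together with $0$, are dense in $R_a$. Hence $\overline{Z_a}=R_a$ a.s.

**First passage.** For $0\le a<x$, the time $\sigma_a=\inf\{t:M^x(t)\le a\}$ equals $\inf(Z_a\cap[x-a,\infty))$, which is a.s. $D_{x-a}(R_a)$. So (2) and (3) say that
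$$\mathbb E e^{-\theta\sigma_a}=f_\theta(x)/f_\theta(a).$$
In particular, $0$ is accessible exactly when $U(1)<\infty$.

**Transience and recurrence.** For $a>0$, $R_a$ is the cutout set for the tail $\bar\mu(a+\cdot)$, and (c) applies to it. If $\int_1^\infty u<\infty$, every $Z_a$ is a.s. bounded, so $M^x(t)\to\infty$ a.s. Otherwise $M^x$ a.s. visits $[0,a]$ at arbitrarily large times, and
$$\mathbb E\sigma_a=\lim_{\theta\downarrow0}\frac{f_\theta(a)-f_\theta(x)}{\theta f_\theta(a)}=\frac{\int_a^xu}{u(\infty)} .$$
This is finite exactly when $\int_1^\infty\bar\mu<\infty$, which separates positive from null recurrence.

**Inverse local time.** Let $U(1)<\infty$. Since $\overline{Z_0}=R$ is perfect, $0$ is regular for itself. Consider any subordinator with closed range $R$, such as the inverse local time at $0$. Let $\psi$ be its exponent, normalised by $\psi(1)=1$, and let $V$ be its potential measure.

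By (5), its first-passage positions satisfy $D_x(R)\le H_x\le D_z(R)$ for $z>x$. So $H_x=D_x(R)$ a.s., by the continuity of (3). The computation (4), with $\theta=1$, gives
$$\int_{[x,\infty)}e^{-y}\,V(dy)=f_1(x)/f_1(0)$$
for $x>0$, and both sides equal $1$ at $x=0$. Thus $V(dy)=u(y)\,dy/f_1(0)$ and $\psi(\theta)=f_1(0)/f_\theta(0)$.

### 3.2 A proof of (3) that leaves the intervals unchanged

Step 2 can also be replaced by a discrete martingale. Exploring the covered region generation by generation, as we do here, goes back to Lamperti's work on the lattice model [8].

Let $G(t)=t\vee\sup\{s+\xi:(s,\xi)\in N,\ s<t\}$. This map is a.s. finite, nondecreasing and left-continuous, and its set of fixed points is $R$. Put
$$X_0=0,\qquad X_1=x,\qquad X_{n+1}=G(X_n)\ \ (n\ge1),\qquad Y_n=X_{n+1}-X_n .$$
Then $X_n\uparrow D_x(R)$. The event $\{X_n\le t\}$ depends only on the points with $s<t$. So, as in Step 1, $X_n$ is a stopping time at which a.s. no interval starts. Also $X_{n+1}$ is measurable with respect to the past $\mathcal F_{X_n}$.

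For $y>0$, we have $Y_{n+1}\le y$ exactly when no interval starting in $[X_n,X_{n+1})$ ends after $X_{n+1}+y$. As in (1),
$$\mathbb P(Y_{n+1}\le y\mid\mathcal F_{X_n})=u(Y_n+y)/u(y).$$
Multiplying by $e^{-\theta y}u(y)$ and integrating over $y>0$ gives
$$\mathbb E[f_\theta(Y_{n+1})\mid\mathcal F_{X_n}]=e^{\theta Y_n}f_\theta(Y_n).$$
So $W_n=e^{-\theta X_n}f_\theta(Y_n)$ is a nonnegative martingale with mean $f_\theta(x)$.

On $\{D_x(R)<\infty\}$ we have $Y_n\to0$, and hence $W_n\to e^{-\theta D_x(R)}f_\theta(0)$. If $f_\theta(0)=\infty$, Fatou's lemma forces $D_x(R)=\infty$ a.s. Otherwise $W_n\le e^{-\theta X_n}f_\theta(0)$, and bounded convergence applies. In both cases we obtain (3).
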